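\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ee}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ip}[1]{\langle #1\rangle}

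\title[Optimal degree bounds]{Optimal degree bounds for ideals compatible with restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free associative algebras, nilpotence, quasisymmetric functions in
noncommuting variables, coinvariants}

\begin{document}
\begin{abstract}
A criterion of Aliniaeifard, Bergeron, Li, and Li shows that a quotient
of the free algebra on $n$ letters vanishes in degree
$e_n\prod_{s<n}(1+e_s)$, provided that on each subalphabet of size $s$
its relations restrict to give all products of $e_s$ full-support words.

We find the optimal bound in this criterion, over every field, whenever
$e_1,\ldots,e_{n-1}\geq2$. It is given by a two-term recurrence, and for
a constant exponent $e$ its growth rate is
$(e-1+\sqrt{e^2+6e+1})/2$ in place of $e+1$. For arbitrary exponents we
prove a three-term bound. When all exponents equal $1$, the optimal
growth rate lies between $7^{1/4}$ and the tribonacci constant
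$1.839\ldots$, and the known bound $7\cdot2^{n-4}$ is not attained for
any $n\geq5$. This answers a question of the same authors.

We deduce exponentially smaller degree bounds for quasisymmetric,
$r$-quasisymmetric, and free quasisymmetric coinvariants. We also show
that the top degrees of these algebras do grow exponentially, and that
their dimensions grow doubly exponentially.
\end{abstract}
\maketitle

\section{Introduction}

In $n$ commuting variables, the coinvariant algebra of the symmetric
group has top degree $\binom n2$, and its quasisymmetric analogue has top
degree $n-1$~\cite{ABB04}. The corresponding quotients of a free
associative algebra by two-sided ideals were introduced in~\cite{ABL10},
where even their finite dimensionality was left as a conjecture.
Aliniaeifard, Bergeron, Li, and Li~\cite{ABLL26} recently proved it in
the quasisymmetric case over every field, by a general nilpotence
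criterion that uses only restriction to subalphabets. The purpose of this
paper is to find out how large the degree in that criterion has to be.

Fix a field $\kk$, let $X=\{x_1,\ldots,x_n\}$, and grade
$R_n=\kk\ip{X}$ by word length. Ideals are proper, homogeneous, and
two-sided. For a quotient $A$ of $R_n$, let
$\nu(A)=\min\{d\geq1:A_d=0\}$. For $\varnothing\ne S\subseteq X$, let
$\pi_S:R_n\to\kk\ip S$ send the letters outside $S$ to zero, and let
$K_S\subseteq\kk\ip S$ be the span of the words that use every letter
of $S$. Given positive integers $\ee=(e_1,\ldots,e_n)$, call an ideal
$L$ of $R_n$ \emph{$\ee$-admissible} if
\[
 K_S^{\,e_{|S|}}\subseteq\pi_S(L)
 \qquad\text{for all }\varnothing\ne S\subseteq X.
\]
These are exactly the top members $L_X$ of the restriction-compatible
families $(L_S)$ in~\cite[Theorem 3.3]{ABLL26}, since one may always take
$L_S=\pi_S(L)$. The optimal bound in the criterion is therefore
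\[
 N(\ee)=\sup\{\nu(R_n/L):L\text{ is $\ee$-admissible}\},
\]
and the criterion itself is the inequality
\begin{equation}\label{eq:old}
 N(\ee)\leq e_n\prod_{s=1}^{n-1}(1+e_s).
\end{equation}
When $e_1=e_2=e_3=1$ and $n\geq4$, the right side can be multiplied by
$7/8$~\cite[Proposition 3.4]{ABLL26}. To our knowledge, these are the
best previous bounds. Our main result determines $N(\ee)$ exactly when
the exponents are at least $2$.

\begin{maintheorem}\label{thm:exact}
Suppose $e_1,\ldots,e_{n-1}\geq2$ and $e_n\geq1$. Define
\begin{equation}\label{eq:G}
 G_1=1,\qquad G_2=1+e_1,\qquad
 G_{k+1}=(e_k-1)G_k+2e_{k-1}G_{k-1}\quad(2\leq k<n).
\end{equation}
Then, over every field,
\[
 N(\ee)=e_nG_n.
\]
In particular, for fixed $e\geq2$ we have
$N(e,\ldots,e)=\Theta(\lambda_e^n)$, where
\[
 \lambda_e=\frac{e-1+\sqrt{e^2+6e+1}}2<e+1.
\]
\end{maintheorem}

For example, the constant exponent $e=2$ gives the following values.
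\begin{center}
\begin{tabular}{lrrrrrrr}
\toprule
$n$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
\midrule
bound~\eqref{eq:old} & 2 & 6 & 18 & 54 & 162 & 486 & 1458\\
optimal bound & 2 & 6 & 14 & 38 & 94 & 246 & 622\\
\bottomrule
\end{tabular}
\end{center}

Exponents equal to $1$ behave differently, and for them we do not obtain
the exact value. We do obtain an improved bound with no hypothesis
on $\ee$. Write $N_n=N(1,\ldots,1)$, and let $\tau=1.839\ldots$ be the
real root of $\tau^3=\tau^2+\tau+1$.

\begin{maintheorem}\label{thm:general}
For arbitrary positive integers $e_1,\ldots,e_n$, define
\[
 \beta_{-2}=\beta_{-1}=0,\qquad\beta_0=1,\qquad
 \beta_k=e_k(\beta_{k-1}+\beta_{k-2}+\beta_{k-3}).
\]
Then $N(\ee)\leq\beta_n$ over every field. When all exponents equal $1$,
the $\beta_n$ are the tribonacci numbers
$(t_n)_{n\geq1}=(1,2,4,7,13,24,44,\ldots)$, and
\[
 7^{(n-1)/4}\leq N_n\leq t_n\leq\tau^n,\qquad N_{m+n}\geq N_mN_n.
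\]
\end{maintheorem}

The ratios $\gamma_k=\beta_k/e_k$ satisfy
$\gamma_{k+1}=(1+e_k)\gamma_k-\beta_{k-3}$. Hence $\beta_n$ is strictly
smaller than~\eqref{eq:old} for every $n\geq4$, and strictly smaller than
its refinement for every $n\geq5$. Question~7.3 of~\cite{ABLL26} asks for
the value of $N_n$, and in particular whether it equals $7\cdot2^{n-4}$
for all $n\geq4$. Theorem~\ref{thm:general} shows that equality fails for
every $n\geq5$. It also shows that no subexponential bound is possible;
the example given in~\cite[Section 7]{ABLL26} yields only
$N_n\geq\binom n2+1$.

We now turn to the algebras that motivated the criterion. Let $T_n$,
$T_n^{(r)}$, and $\SC_n$ be the quotients of $R_n$ by the ideals
generated by the positive-degree quasisymmetric~\cite{BZ09},
$r$-quasisymmetric~\cite{ALW24}, and free quasisymmetric~\cite{DHT02}
polynomials in noncommuting variables. The upper bounds
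of~\cite{ABLL26} for their vanishing degrees have orders $2^n$,
$(r+1)^n$, and $3^n$. In the other direction, for $A_n=T_n$ or $\SC_n$,
the Golod--Shafarevich inequality gives
$\nu(A_n)\geq(1-o(1))n\log n$ and
$\log\dim A_n\geq(1-o(1))n(\log n)^2$~\cite[Theorem 5.4]{ABLL26}.
We improve both sides.

\begin{maintheorem}\label{thm:coinvariants}
Over every field, and for each fixed $r\geq2$,
\begin{gather*}
 3^{(n-1)/3}\leq\nu(T_n)\leq t_n,\qquad
 2^{n-1}\leq\nu(\SC_n)=O(\lambda_2^n),\\
 \nu(T_n)\leq\nu(T_n^{(r)})=O(\lambda_r^n),
\end{gather*}
where $\lambda_2=2.561\ldots$. For $n\geq4$,
\[
 \log_2\dim T_n\geq3^{(n-4)/3},\qquad \log_2\dim\SC_n\geq2^{n-3}.
\]
Consequently $\log\nu(A_n)=\Theta(n)$ and $\log\log\dim A_n=\Theta(n)$
for each of the three families.
\end{maintheorem}

The bound $t_n$ improves on that of~\cite{ABLL26} for $n\geq5$ in
positive characteristic. For $n\geq15$ it also improves on the
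computer-assisted bound $23\cdot2^{n-7}$ in characteristic
zero~\cite[Remark 3.6]{ABLL26}. Our lower bounds, in the form given in
Section~\ref{sec:lower}, agree with every value of $\nu(T_n)$ and
$\nu(\SC_n)$ computed in~\cite{ABLL26}.

The upper bounds start from the lifting argument of~\cite{ABLL26}:
rewriting a factor introduces a new letter, while a suitable context
keeps the old ones. The new ingredient is Lemma~\ref{lem:enlarge}, which
shows that a long factor can be given many letters without losing any of
its own, and without the help of a context. The lower bounds come from
explicit elements of noncommutative inverse systems. These are built by
recursions in the pattern of the Zimin words
$Z_{k+1}=Z_kx_{k+1}Z_k$~\cite{Zimin84}, with differences of letters in
place of letters.

Section~\ref{sec:exchange} reduces the upper bounds to a problem about
sets of words, and Section~\ref{sec:upper} proves the two recurrences.
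Section~\ref{sec:extremal} constructs extremal ideals and completes the
proof of Theorem~\ref{thm:exact}. Section~\ref{sec:lower} completes the
proofs of Theorems~\ref{thm:general} and~\ref{thm:coinvariants}, and
Section~\ref{sec:questions} describes what remains open.

\section{Exchange systems}\label{sec:exchange}

\subsection{Words outside an admissible ideal}
Fix $\ee=(e_1,\ldots,e_n)$ and an infinite alphabet $\Omega\supseteq X$.
The \emph{support} $\supp(w)$ of a word $w$ is the set of its letters.
More generally, for a set $P$ of positions, $w(P)$ denotes the set of
letters of $w$ at those positions. A word with support $S$, where
$1\leq|S|\leq n$, is \emph{saturated} if it is a product of $e_{|S|}$
words, each with support $S$. For $S\subseteq X$, the saturated words
with support $S$ span $K_S^{\,e_{|S|}}$.

\begin{definition}
An \emph{exchange system} of length $d$ is a nonempty set $\cF$ of words
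of length $d$ over $\Omega$, each with at most $n$ distinct letters, that
has the following property. Whenever $puq\in\cF$ and $u$ is saturated,
there is a word $pu'q\in\cF$ with $\supp(u')\not\subseteq\supp(u)$.
\end{definition}

\begin{lemma}\label{lem:system}
If $L$ is $\ee$-admissible and $(R_n/L)_d\ne0$, then the words of length
$d$ over $X$ that do not belong to $L$ form an exchange system.
\end{lemma}
\begin{proof}
The set is nonempty. Let $puq\notin L$, where $u$ is saturated with
support $S$. Choose $\widetilde u\in L$, homogeneous of degree $|u|$,
with $\pi_S(\widetilde u)=u$. Every word occurring in $u-\widetilde u$
has a letter outside $S$. Since
$p(u-\widetilde u)q\equiv puq\not\equiv0\pmod L$, one of these words $u'$
satisfies $pu'q\notin L$.
\end{proof}

Let $w$ belong to an exchange system $\cF$, and let $I$ be an interval of
positions. To \emph{modify $w$ on $I$} is to replace it by a word of
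$\cF$ that agrees with $w$ outside $I$, possibly $w$ itself. The
restrictions to $I$ of these modifications form an exchange system of
length $|I|$. When we make several modifications in succession, we keep
the name $w$ for the current word.

For $1\leq k\leq n$, let $g_k$ be the least positive integer $d$ such
that every exchange system of length at least $d$ contains a word with at
least $k$ distinct letters. Set $g_k=\infty$ if there is no such integer.
Then $1=g_1\leq g_2\leq\cdots\leq g_n$. Put
\[
 h_{-1}=0,\qquad h_0=1,\qquad h_k=e_kg_k\quad(1\leq k\leq n).
\]

\subsection{Enlarging supports}
The definition of $g_k$ says nothing about which letters are obtained.
Because it ranges over all exchange systems, however, it implies that the
letters already present can be kept.

\begin{lemma}[Enlargement]\label{lem:enlarge}
Let $w$ belong to an exchange system, and let $I$ be an interval with
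$|I|\geq g_k$. Then $w$ has a modification $w'$ on $I$ such that
\[
 w'(I)\supseteq w(I)\qquad\text{and}\qquad|w'(I)|\geq k.
\]
\end{lemma}
\begin{proof}
After restriction, we may assume that $I$ is the set of all positions of
the system $\cF$. Supports have at most $n$ elements, so there is a set
$S\supseteq\supp(w)$ that is maximal under inclusion among the supports
of words of $\cF$. Let $\cG$ consist of the words of $\cF$ with support
exactly $S$, together with all their images under permutations
of $\Omega$.

We claim that $\cG$ is an exchange system. By symmetry, it suffices to
consider $puq\in\cF$ with support $S$ and with $u$ saturated. If
$\supp(pq)=S$, take the word $pu'q$ provided by the exchange property
of $\cF$. Its support contains $S$, hence equals $S$ by maximality, and
so $pu'q\in\cG$. If $\supp(pq)\ne S$, some letter $a\in S$ occurs only
inside $u$. Transposing $a$ with a letter of $\Omega\setminus S$ gives a
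word $pu'q\in\cG$ with $\supp(u')\not\subseteq\supp(u)$. This proves the
claim.

Every word of $\cG$ has exactly $|S|$ distinct letters, and its length is
at least $g_k$. Therefore $|S|\geq k$.
\end{proof}

We refer to this modification as \emph{enlarging $I$ to $k$ letters}.
It removes no letter from $w(P)$ if $P$ contains $I$ or is disjoint
from $I$.

\begin{lemma}\label{lem:escape}
Let $U\subseteq\Omega$ have size $k$, where $0\leq k\leq n$, and let $I$
be an interval with $|I|\geq h_k$. Every word $w$ of an exchange system
has a modification $w'$ on $I$ with $w'(I)\not\subseteq U$.
\end{lemma}
\begin{proof}
For $k=0$, take $w'=w$. Otherwise, divide the first $h_k$ positions of
$I$ into $e_k$ intervals of length $g_k$, and enlarge each to $k$
letters. If $w(I)$ is still contained in $U$, these positions now carry a
saturated factor with support $U$, and the exchange property applies.
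\end{proof}

Taking $U=X$ and using Lemma~\ref{lem:system}, we obtain
\begin{equation}\label{eq:reduction}
 N(\ee)\leq h_n=e_ng_n.
\end{equation}

\section{Degree bounds}\label{sec:upper}

To bound $g_{k+1}$, where $1\leq k<n$, we consider an exchange system
$\cF$ in which every word has at most $k$ distinct letters, and we show
that its length cannot be a specified integer $d$. By restriction, its
length then cannot exceed $d$ either, so $g_{k+1}\leq d$. We may always
assume that $g_k$ is finite, since otherwise the inequalities below are
trivial.

A set $P$ of positions is \emph{full} in $w\in\cF$ if $|w(P)|=k$. In that
case $w(P)=\supp(w)$, and modifications outside $P$ do not change
$\supp(w)$. The next lemma is the counterpart of the two-sided lifting
used in the proof of~\cite[Proposition 3.4]{ABLL26}.

\begin{lemma}\label{lem:context}
Suppose that the complement of an interval $I$ is full in $w\in\cF$.
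Then $|I|<h_k$, and $I$ is not a disjoint union of $e_k$ full intervals.
\end{lemma}
\begin{proof}
Otherwise, Lemma~\ref{lem:escape} or the exchange property gives a
modification on $I$ containing a letter outside $\supp(w)$. That word has
more than $k$ distinct letters.
\end{proof}

\subsection{Arbitrary exponents}

\begin{proposition}\label{prop:three}
For $1\leq k<n$,
\[
 g_{k+1}\leq h_k+h_{k-1}+h_{k-2}.
\]
\end{proposition}
\begin{proof}
Suppose that $\cF$ has length $h_k+h_{k-1}+h_{k-2}$. If $k=1$, the first
position is full and is followed by $h_1$ positions, contrary to
Lemma~\ref{lem:context}.

Let $k\geq2$. Let $C$ consist of the first $h_{k-2}$ positions, $B$ of
the next $g_{k-1}$ positions, and $A$ of the last $h_{k-1}$ positions.
These intervals are disjoint because $g_{k-1}\leq h_k$. The complements
of $C\cup B$ and of $C\cup A$ are intervals of length at least $h_k$.
By Lemma~\ref{lem:context},
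\begin{equation}\label{eq:never}
 \text{neither $C\cup B$ nor $C\cup A$ is full in any word of $\cF$.}
\end{equation}

Start with any $w\in\cF$. Enlarge the complement of $A$ to $k$ letters,
and then enlarge $B$ to $k-1$ letters. The complement of $A$ is now full.
Put $S=\supp(w)$. By~\eqref{eq:never}, $w(B)=S\setminus\{b\}$ for some
$b\in S$.

Apply Lemma~\ref{lem:escape} on $A$ with $U=S\setminus\{b\}$. The support
remains $S$, so now $b\in w(A)$. Enlarge $A$ to $k-1$ letters.
By~\eqref{eq:never}, $w(A)=S\setminus\{a\}$ for some $a\in S$, and
$a\ne b$. Thus $A\cup B$ is full.

Finally, apply Lemma~\ref{lem:escape} on $C$ with
$U=S\setminus\{a,b\}$. The support again remains $S$, so $w(C)$ contains
$a$ or $b$. In the first case $C\cup A$ is full, and in the second
$C\cup B$ is full. Both contradict~\eqref{eq:never}.
\end{proof}

Since $h_1=e_1=\beta_1$, induction gives $h_k\leq\beta_k$ for all $k$.
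In particular, every $g_k$ is finite, and~\eqref{eq:reduction} yields
\begin{equation}\label{eq:beta}
 N(\ee)\leq\beta_n.
\end{equation}

\subsection{Exponents at least two}

\begin{proposition}\label{prop:two}
Let $2\leq k<n$, and suppose $e_{k-1}\geq2$ and $e_k\geq2$. Then
\[
 g_{k+1}\leq(e_k-1)g_k+2e_{k-1}g_{k-1}.
\]
\end{proposition}
\begin{proof}
Write $g=g_{k-1}$ and $h=h_{k-1}$, so that $h\geq2g$. Suppose that $\cF$
has length $d=(e_k-1)g_k+2h$. Divide the positions into consecutive
intervals $P_1,P_2,P_3,Q$, with
\[
 |P_1|=g,\qquad|P_2|=h-g,\qquad|P_3|=g,\qquad|Q|=(e_k-1)g_k+h-g.
\]
Then $|P_2|\geq g$ and $|Q|\geq\max(g_k,h)$. Put $P=P_1\cup P_2\cup P_3$,
and let $A\subseteq Q$ consist of the last $g$ positions.

\smallskip
\noindent\emph{Claim. If $Q$ is full in $w\in\cF$ and $|w(A)|\geq k-1$,
then some modification of $w$ on $P$ makes $P_1\cup P_2$ full.}
\smallskip

Suppose that no such modification exists. All modifications on $P$ have
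the same support $S$. Choose $a\in S$ with
$S\setminus\{a\}\subseteq w(A)$. Since $|P_1\cup P_2|=h$,
Lemma~\ref{lem:escape} lets us arrange that $a\in w(P_1\cup P_2)$.
Enlarge $P_1$ to $k-1$ letters. As $P_1\cup P_2$ is not full, we now have
\[
 a\in w(P_1\cup P_2)=w(P_1)=S\setminus\{b\}
\]
for some $b\in S$. In particular, $P_1\cup A$ is full.

Next, since $|P_2\cup P_3|=h$, a modification on $P_2\cup P_3$ gives
$b\in w(P_2\cup P_3)$. Enlarge $P_2$ to $k-1$ letters. As $P_1\cup P_2$
is still not full, $w(P_2)=S\setminus\{b\}$. Hence $P_2\cup P_3$ is full.

The interval $Q\setminus A$ has length $(e_k-1)g_k+h-2g\geq(e_k-1)g_k$.
Take $e_k-1$ consecutive intervals of length $g_k$ at its beginning, and
enlarge each to $k$ letters. Together with $P_2\cup P_3$, they form $e_k$
consecutive full intervals, whose complement contains the full set
$P_1\cup A$. This contradicts Lemma~\ref{lem:context} and proves the
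claim.

Now start with any $w\in\cF$, enlarge $Q$ to $k$ letters, and then
enlarge $A$ to $k-1$ letters. By the claim, we can make the first $h$
positions full. Enlarge $P_1$ to $k-1$ letters; the first $h$ positions
remain full, and so the first $|Q|$ positions are full. Reversing all
words takes exchange systems to exchange systems, so the mirror image of
the claim applies. It makes the last $h$ positions full without changing
the first $|Q|$ positions.

Finally, divide the remaining $(e_k-1)g_k$ positions into $e_k-1$
intervals of length $g_k$, and enlarge each to $k$ letters. The word now
consists of $e_k+1$ consecutive full intervals, contrary to
Lemma~\ref{lem:context}.
\end{proof}

\section{Extremal ideals}\label{sec:extremal}

\subsection{Annihilators and slices}
Give $R_n$ the bilinear form for which the words are orthonormal. For a
nonzero homogeneous polynomial $f$, put
\[
 \Ann(f)=\{r\in R_n:\ip{f,prq}=0\text{ for all words }p,q\}.
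\]
This is the syntactic ideal of $f$~\cite{Reu80}, that is, the largest
ideal whose inverse system in the sense of~\cite{ABL10} contains $f$. It
is homogeneous. It contains all words longer than $\deg f$ and none of
the words occurring in $f$, so
\begin{equation}\label{eq:ann}
 \nu(R_n/\Ann(f))=\deg f+1.
\end{equation}

A \emph{slice} of a homogeneous polynomial $f$ on an interval $I$ of
positions is a polynomial $\sum_v\ip{f,pvq}\,v$, where $p$ and $q$ are
fixed words filling the positions before and after $I$. Thus
$r\in\Ann(f)$ if and only if $r$ is orthogonal to all slices of $f$.
We use two immediate properties of slices.
\begin{enumerate}
\item[(S1)] A slice on $I$ of a product of homogeneous polynomials is a
scalar multiple of a product of slices of the factors that meet $I$. A
factor whose positions all lie in $I$ appears unchanged.
\item[(S2)] If an algebra endomorphism $\sigma$ sends letters to letters,
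then every slice of $\sigma(f)$ is a sum of images under $\sigma$ of
slices of $f$.
\end{enumerate}

\subsection{The construction}
Put $x_0=0$ and $c_k=x_k-x_{k-1}$. For $1\leq k<n$, let $\sigma_k$ be the
endomorphism of $R_n$ that sends $x_k$ to $x_{k+1}$ and fixes all other
letters. Starting from $E_0=B_1=1$, define
\begin{equation}\label{eq:construction}
\begin{aligned}
 E_k&=(B_kc_k)^{e_k-1}B_k &&(1\leq k\leq n),\\
 M_k&=(c_kB_k)^{e_k-1}c_k &&(1\leq k<n),\\
 B_{k+1}&=E_{k-1}\bigl(\sigma_k(M_k)-M_k\bigr)E_{k-1} &&(1\leq k<n).
\end{aligned}
\end{equation}
For example, if $e_1=e_2=2$ and the letters are $x,y,z$, then
$B_2=y^2-x^2$ and
\[
 B_3=x\bigl((z-x)(z^2-x^2)(z-x)-(y-x)(y^2-x^2)(y-x)\bigr)x.
\]

The polynomials $B_k$, $E_k$, and $M_k$ involve only $x_1,\ldots,x_k$.
They are nonzero over every field. Indeed, $R_n$ is a domain, and if
$B_k\ne0$, then $x_k$ occurs in $M_k$ but not in $\sigma_k(M_k)$.
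Comparing~\eqref{eq:construction} with~\eqref{eq:G} gives, by induction,
\begin{equation}\label{eq:degrees}
 \deg B_k=G_k-1,\qquad\deg E_k=e_kG_k-1,\qquad\deg M_k=(e_k-1)G_k+1.
\end{equation}
The last line of~\eqref{eq:construction} also shows that, for $k\geq2$,
\begin{equation}\label{eq:twins}
 \text{no word occurring in $B_k$ contains both $x_{k-1}$ and $x_k$.}
\end{equation}

\begin{proposition}\label{prop:extremal}
If $e_1,\ldots,e_{n-1}\geq2$, then $\Ann(E_n)$ is $\ee$-admissible.
\end{proposition}
\begin{proof}
Let $u$ be a saturated word with support $S\subseteq X$. We must find
$r\in\Ann(E_n)$ with $\pi_S(r)=u$.

Let $x_t$ be the largest letter of $S$. Put $k=1$ if $|S|=1$, and
otherwise define $k$ so that $x_{k-1}$ is the second largest letter
of $S$. Then $|S|\leq k\leq t$. Define an algebra map
$\mu:R_n\to\kk\ip S$ by
\[
 \mu(x_j)=\begin{cases}
 x_t,&j\geq k,\\
 x_j,&j<k\text{ and }x_j\in S,\\
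 \mu(x_{j-1}),&j<k\text{ and }x_j\notin S,
 \end{cases}
\]
where $\mu(x_0)=0$. Let $r$ be the sum of all words $v$ with $\mu(v)=u$.
Since $\mu$ fixes the letters of $S$, we have $\pi_S(r)=u$. Moreover,
$\ip{s,r}=\ip{\mu(s),u}$ for all $s\in R_n$. Say that a homogeneous
polynomial \emph{avoids $u$} if $\ip{\mu(s),u}=0$ for each of its slices
$s$. It remains to show that $E_n$ avoids $u$.

\smallskip
\noindent\emph{Step 1: $E_k$ avoids $u$, and so does $B_{k+1}$ if $k<n$.}
Write
\[
 B_{k+1}=E_{k-1}\sigma_k(M_k)E_{k-1}-E_{k-1}M_kE_{k-1}.
\]
In $E_k$ and in these two products, mark the positions of the factors
$c_k$ and $\sigma_k(c_k)$ that come from the formulas for $E_k$ and $M_k$
in~\eqref{eq:construction}. There are $e_k-1$ marked positions in $E_k$.
The two products have the same $e_k$ marked positions, and these include
the first and last positions of $M_k$.

Each maximal stretch of unmarked positions is occupied by $B_k$,
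$\sigma_k(B_k)$, or $E_{k-1}$. If $k=1$, there are no unmarked positions.
If $k\geq2$, then by~\eqref{eq:twins} no word occurring in such a stretch
contains both $x_{k-1}$ and a letter of index at least $k$. On the other
hand, a word whose image under $\mu$ is a word with support $S$ must
contain both. Suppose that a slice $s$ of $E_k$ or $B_{k+1}$, on an
interval $I$, has $\ip{\mu(s),u}\ne0$. Then some word $v$ occurring in
$s$ has $\mu(v)=u$. Each of the $e_{|S|}$ factors of $u$ with support $S$
covers a marked position, so $I$ contains at least $e_{|S|}$ marked
positions.

Suppose first that $e_{|S|}\geq e_k$. Then $s$ is a slice of $B_{k+1}$,
and $I$ contains all positions of the factor $\sigma_k(M_k)-M_k$. Since
$\mu\sigma_k=\mu$, property~(S1) gives $\mu(s)=0$, a contradiction.

Suppose instead that $e_{|S|}<e_k$. Then $|S|<k$, so $e_{|S|}\geq2$ and
$x_i\notin S$ for some $1\leq i\leq k-2$. For this index, $\mu(c_i)=0$.
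We claim that $B_j$ lies in the ideal generated by $c_i$ whenever
$i+2\leq j\leq k$. For $j=i+2$, this holds because $B_{i+2}$ has the
factor $E_i$, which has the factor $c_i$ as $e_i\geq2$. It passes from
$j<k$ to $j+1$ because $M_j$ has the factor $B_j$, as $e_j\geq2$, and
because $\sigma_j$ fixes $c_i$. Thus $\mu(B_k)=0$, and also
$\mu(\sigma_k(B_k))=0$ when $k<n$. Since $I$ contains two marked
positions, it covers an entire factor $B_k$ or $\sigma_k(B_k)$ in each of
the relevant products. Again (S1) gives $\mu(s)=0$, a contradiction.

\smallskip
\noindent\emph{Step 2: $B_j$ and $E_j$ avoid $u$ for $k<j\leq n$.}
For such $j$ we have $\mu(c_j)=0$. By~(S1), if $f$ and $f'$ avoid $u$,
then so does $fc_jf'$. Suppose that $E_{j-1}$ and $B_j$ avoid $u$, as
they do for $j=k+1$. Then $E_j$ avoids $u$. If $j<n$, so does
$f=E_{j-1}M_jE_{j-1}$. Since $\mu\sigma_j=\mu$, property~(S2) shows that
$B_{j+1}=\sigma_j(f)-f$ avoids $u$ as well. Induction on $j$ completes
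the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We have $g_1=G_1$, and $g_2\leq G_2$ by Proposition~\ref{prop:three}.
Proposition~\ref{prop:two} then gives $g_k\leq G_k$ for all $k$, so
$N(\ee)\leq e_nG_n$ by~\eqref{eq:reduction}. The reverse inequality
follows from Proposition~\ref{prop:extremal}, \eqref{eq:ann},
and~\eqref{eq:degrees}. For a constant exponent $e$, the
recurrence~\eqref{eq:G} has positive coefficients and positive initial
values, and $\lambda_e$ is the positive root of
$\lambda^2=(e-1)\lambda+2e$.
\end{proof}

\begin{remark}\label{rem:r}
The hypothesis of Proposition~\ref{prop:extremal} was used only in the
case $e_{|S|}<e_k$. That case does not arise for $\ee=(1,r,\ldots,r)$,
since $|S|=1$ exactly when $k=1$. Together with
Proposition~\ref{prop:two}, this gives
$N(1,r,\ldots,r)=\Theta(\lambda_r^n)$ for fixed $r\geq2$. These are the
exponents used for $r$-quasisymmetric coinvariants.
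\end{remark}

\section{Exponential lower bounds}\label{sec:lower}

\subsection{Interleaving two alphabets}
Let $X$ be the disjoint union of nonempty alphabets $Y$ and $Z$. For
$f\in\kk\ip Y$ homogeneous of degree $d$, and
$\varphi_0,\ldots,\varphi_d\in\kk\ip Z$, put
\[
 f[\varphi_0,\ldots,\varphi_d]
 =\sum_{y_1,\ldots,y_d\in Y}\ip{f,y_1\cdots y_d}\,
   \varphi_0y_1\varphi_1\cdots y_d\varphi_d.
\]

\begin{lemma}\label{lem:interleave}
Suppose that $f\ne0$ and that the $\varphi_i$ are nonzero and homogeneous
of the same degree $d'$. Then $F=f[\varphi_0,\ldots,\varphi_d]$ is
nonzero, $\deg F+1=(d+1)(d'+1)$, and $\Ann(F)$ contains
\begin{enumerate}
\item[(a)] every homogeneous $r\in\kk\ip Z$ of positive degree that lies
in all the ideals $\Ann(\varphi_i)$;
\item[(b)] every $r[z_0,\ldots,z_m]$, where $r\in\kk\ip Y\cap\Ann(f)$ is
homogeneous of degree $m\geq1$ and the $z_i$ are words over $Z$.
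\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient in $F$ of a word $v_0y_1v_1\cdots y_dv_d$, with
$y_i\in Y$ and $v_i$ of length $d'$ over $Z$, is
$\ip{f,y_1\cdots y_d}\prod_i\ip{\varphi_i,v_i}$. All other coefficients
vanish. This gives the first two assertions. Let $p,q$ be words. In~(a),
$\ip{F,prq}$ vanishes unless the positions of $r$ lie within those of one
$\varphi_i$, and then it is a multiple of $\ip{\varphi_i,p'rq'}=0$ for
some words $p',q'$. In~(b), $\ip{F,p\,r[z_0,\ldots,z_m]\,q}$ is a
multiple of $\ip{f,p_Yrq_Y}=0$, where $p_Y$ and $q_Y$ are obtained from
$p$ and $q$ by erasing the letters of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The general bound is~\eqref{eq:beta}, and $t_n\leq\tau^n$ follows by
induction. From now on all exponents equal $1$.

Choose admissible ideals $L_Y\subseteq\kk\ip Y$ and
$L_Z\subseteq\kk\ip Z$ attaining $N_{|Y|}$ and $N_{|Z|}$. There are
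nonzero homogeneous polynomials $f\perp L_Y$ and $\varphi\perp L_Z$ in
these algebras, of degrees $N_{|Y|}-1$ and $N_{|Z|}-1$. Let
$F=f[\varphi,\ldots,\varphi]$, and let $u$ be a nonempty word with
support $S\subseteq X$. If $S\subseteq Z$, a homogeneous lift of $u$ to
$L_Z$ lies in $\Ann(F)$ by Lemma~\ref{lem:interleave}(a). Otherwise,
write $u=z_0y_1z_1\cdots y_mz_m$, with $y_i\in Y$ and with $z_i$ words
over $Z$. Choose $r\in L_Y$ of degree $m$ with
$\pi_{S\cap Y}(r)=y_1\cdots y_m$. Then $r[z_0,\ldots,z_m]$ lies in
$\Ann(F)$ by Lemma~\ref{lem:interleave}(b), and $\pi_S$ sends it to $u$.
Thus $\Ann(F)$ is admissible, and~\eqref{eq:ann} gives
$N_{|Y|+|Z|}\geq N_{|Y|}N_{|Z|}$.

For the initial values we use the example of~\cite[Section 7]{ABLL26}.
The preimage in $R_n$ of the ideal generated by the elementary symmetric
polynomials in commuting variables is admissible, because the one of
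degree $|S|$ restricts to the product of the letters of $S$. Over every
field the quotient has top degree $\binom n2$. Hence $N_1,N_2,N_3,N_4$
are at least $1,2,4,7$. Writing $n=4q+s$ with $1\leq s\leq4$, we obtain
$N_n\geq7^qN_s\geq7^{(n-1)/4}$.
\end{proof}

\subsection{Quasisymmetric coinvariants}
Order the letters by their indices. Two words $v,w$ of the same length
have the same \emph{packing} if $v_i<v_j$ is equivalent to $w_i<w_j$ for
all positions $i,j$. We have $T_n=R_n/J_n$, where $J_n$ is generated by
the sums over the packing classes of nonempty words. Let $P(n)$ be the
largest product of positive integers with sum $n$. It is attained with
parts of size at most $3$, and $P(n)\geq3^{(n-1)/3}$.

\begin{proposition}\label{prop:T}
Over every field, $\nu(T_{m+n})\geq\nu(T_m)\nu(T_n)$ and
$\nu(T_n)\geq P(n)$. For $n\geq4$, we have $\dim T_n\geq2^{P(n-3)}$.
\end{proposition}
\begin{proof}
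Choose $Y$ and $Z$ so that every letter of $Z$ is smaller than every
letter of $Y$. In Lemma~\ref{lem:interleave}, take $f$ and the
$\varphi_i$ orthogonal to the quasisymmetric ideals of $Y$ and of $Z$,
respectively. Consider the sum over a packing class on $Y\cup Z$, and
group its words according to which positions carry letters of $Z$ and
which letters those are. The words lying entirely over $Z$, if any, form
a packing class on $Z$. Each other group has sum $r[z_0,\ldots,z_l]$,
where $r$ is the sum over a packing class on $Y$ of some length
$l\geq1$. By Lemma~\ref{lem:interleave}, all these sums lie in $\Ann(F)$.
Thus $F$ is orthogonal to the quasisymmetric ideal of $Y\cup Z$, which
proves the first inequality.

The polynomial $x_1-x_2$ is orthogonal to $J_2$, so $\nu(T_2)\geq2$. The
space $(J_3)_2$ is spanned by the left and right multiples of
$x_1+x_2+x_3$ by letters, together with
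\[
 \sum_ix_i^2,\qquad\sum_{i<j}x_ix_j,\qquad\sum_{i>j}x_ix_j.
\]
For $i\ne j$, the square $(x_i-x_j)^2$ is orthogonal to those multiples,
and its pairings with the three displayed sums are $2,-1,-1$. Hence
\[
 (x_1-x_2)^2-(x_2-x_3)^2,\qquad(x_1-x_2)^2-(x_1-x_3)^2
\]
span a two-dimensional space $V$ orthogonal to $J_3$. So
$\nu(T_3)\geq3$, and $\nu(T_n)\geq P(n)$ follows.

Finally, take $|Z|=3$ and fix $f$ of degree $d=\nu(T_{n-3})-1$. The map
$\varphi_0\otimes\cdots\otimes\varphi_d\mapsto
f[\varphi_0,\ldots,\varphi_d]$ embeds $V^{\otimes(d+1)}$ in the
orthogonal complement of $J_n$. Therefore
$\dim T_n\geq2^{\nu(T_{n-3})}$.
\end{proof}

\subsection{Standardized coinvariants}
An \emph{inversion} of a word $w$ is a pair of positions $i<j$ with
$w_i>w_j$. Two words of the same length have the same
\emph{standardization} exactly when they have the same inversions. We
have $\SC_n=R_n/\SI_n$, where $\SI_n$ is generated by the sums over the
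standardization classes of nonempty words. Here a single new letter is
enough to double the degree.

\begin{proposition}\label{prop:SC}
Over every field, for $n\geq2$ and $d\geq0$,
\[
 \dim(\SC_n)_{2d+1}\geq\bigl(\dim(\SC_{n-1})_d\bigr)^2.
\]
Consequently $\nu(\SC_n)\geq2^{n-1}$, and $\dim\SC_n\geq2^{2^{n-3}}$ for
$n\geq3$.
\end{proposition}
\begin{proof}
Let $f,f'\in(R_{n-1})_d$ be orthogonal to $\SI_{n-1}$, and put
\[
 F=f\,(x_n-x_{n-1})\,\sigma_{n-1}(f').
\]
The map $f\otimes f'\mapsto F$ is injective, so it suffices to show that
every slice of $F$ on a nonempty interval is orthogonal to every class
sum. A standardization class meets the words over an ordered subalphabet
in a standardization class or in the empty set. This settles the slices
that avoid the middle position.

Any other slice is a linear combination of differences
$vx_nv'-vx_{n-1}v'$, where $v$ does not contain $x_n$ and $v'$ does not
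contain $x_{n-1}$. In both words, the middle letter forms no inversion
with $v$, and it forms an inversion with a letter of $v'$ exactly when
that letter has index at most $n-2$. The two words therefore lie in the
same class, and their difference is orthogonal to all class sums.

The two consequences follow by iteration from $\dim(\SC_1)_0=1$ and
$\dim(\SC_3)_1=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coinvariants}]
The ideals defining $T_n$, $\SC_n$, and $T_n^{(r)}$ are admissible for
\[
 \ee=(1,\ldots,1),\qquad(1,1,2,\ldots,2),\qquad(1,r,\ldots,r),
\]
respectively. This is established in the proofs of Corollary~3.5,
Corollary~3.9, and Theorem~4.2 of~\cite{ABLL26}.
Theorem~\ref{thm:general} gives $\nu(T_n)\leq t_n$. In the other two
cases, put $e=2$ or $e=r$. Proposition~\ref{prop:three} bounds $g_3$ and
$g_4$ independently of $n$, and Proposition~\ref{prop:two} gives
$g_{k+1}\leq(e-1)g_k+2eg_{k-1}$ for $4\leq k<n$. Thus
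$g_n=O(\lambda_e^n)$, and~\eqref{eq:reduction} applies.

The lower bounds follow from Propositions~\ref{prop:T}
and~\ref{prop:SC}, and from the surjection
$T_n^{(r)}\twoheadrightarrow T_n$, which exists because
$r$-quasisymmetric polynomials are
quasisymmetric~\cite[Section 4.1]{ABLL26}. Finally,
$\dim A_n\leq n^{\nu(A_n)}$ for $n\geq2$, so $\log\log\dim A_n=O(n)$.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorem~\ref{thm:exact} does not cover sequences with $e_s=1$ for some
$s<n$. In the basic case where all exponents equal $1$,
Theorem~\ref{thm:general} and Fekete's lemma show that
\[
 \lambda=\lim_{n\to\infty}N_n^{1/n}=\sup_nN_n^{1/n}
\]
exists and satisfies $1.626<\lambda<1.840$.

\begin{question}
What is $\lambda$? Is it equal to $7^{1/4}$?
\end{question}

The first undetermined value is $N_5$, which lies between $11$ and $13$.
A single admissible ideal on five letters with a nonzero quotient in
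degree $11$ would give $\lambda>7^{1/4}$.

\begin{question}
Is $\nu(T_n)=P(n)$, and is $\nu(\SC_n)=2^{n-1}$, for every $n$?
\end{question}

In characteristic zero, the computations in~\cite[Section 5.1]{ABLL26}
confirm the first equality for $n\leq5$ and the second for $n\leq4$.
Proposition~\ref{prop:T} and the vanishing of $(T_6)_9$ reported
in~\cite[Remark 3.6]{ABLL26} add the value $\nu(T_6)=9=P(6)$. Since
$3^{1/3}<7^{1/4}$, a proof of the first equality would have to use more
about quasisymmetric polynomials than the admissibility of their ideal.

\end{document}
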